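\documentclass{amsart}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of $L^4$ smoothing for curves with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that averaging over a curve in $\R^3$ with
non-vanishing torsion gains every order of derivative below $\frac14$ on
$L^4$. This contains the theorem of Oberlin, Smith and Sogge for the helix.
No square function or decoupling estimate for the cone is used.
\end{abstract}

\maketitle

Let $\gamma:[0,1]\to\R^3$ be a smooth curve with non-vanishing torsion,
meaning that $\gamma',\gamma'',\gamma'''$ are everywhere linearly
independent. For a smooth function $\phi$ on $[0,1]$, put
\[
Tf(x)=\int_0^1 f\bigl(x-\gamma(t)\bigr)\,\phi(t)\,dt .
\]
Up to a change of parameter, this includes every smoothly cut off average
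over the helix $(\cos t,\sin t,t)$. Write $H^{s,p}(\R^3)$ for the Sobolev
space with norm $\|(1-\Delta)^{s/2}f\|_p$. The problem is to find how large
$s$ can be if $T$ is to map $L^4$ into $H^{s,4}$.

Van der Corput's lemma gives a gain of $\frac13$ of a derivative on $L^2$,
and interpolation with $L^\infty$ then gives $s=\frac16$. For the helix,
Oberlin and Smith \cite{OS} showed that $s\le\frac14$ is necessary. Oberlin,
Smith and Sogge \cite{OSS} proved that $s=\frac16+\sigma$ is admissible for
some $\sigma>0$, by means of Bourgain's improvement \cite{B} of
Mockenhaupt's square function estimate for the cone \cite{M}. We prove their
theorem in the following form, which allows every $\sigma<\frac1{12}$.

\begin{theorem}
For every $s<\frac14$,
\begin{equation}\label{main}
T:L^4(\R^3)\rightarrow H^{s,4}(\R^3).
\end{equation}
\end{theorem}

The statement is known, and only the proof is offered as new. Pramanik and
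Seeger \cite{PS} deduced the bound $L^p\to H^{1/p,p}$ for large $p$ from
Wolff's inequality for the cone. With the decoupling theorem of Bourgain and
Demeter \cite{BD}, their argument covers $p>4$, and \eqref{main} follows by
interpolation. Ko, Lee and Oh \cite{KLO} gave an inductive proof in all
dimensions, also based on decoupling. For the helix one may instead insert
into \cite{OSS} the sharp cone square function estimate of Guth, Wang and
Zhang \cite{GWZ}, of which Cushman, Demeter and Wu \cite{CDW} recently found
a short proof by superorthogonality. That route still needs the
decomposition of the multiplier by distance to the cone, and the kernel
estimates for the resulting pieces.

The proof below has no such decomposition, no rescaling of the curve, and no
inequality for the cone. We cut an arc into a fixed number $K$ of subarcs
and compare the norms of the corresponding averages. The comparison uses
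only Plancherel's theorem, Riesz--Thorin interpolation and van der Corput's
lemma, and iterating it gives \eqref{main}. It does not recover the endpoint
$s=\frac1p$ for $p>4$.

Several of the ideas are borrowed. Lemma~\ref{par} is the classical $L^4$
argument of Fefferman \cite{F} and C\'ordoba \cite{C} for the parabola.
Iterating over scales an estimate for an approximating model goes back to
\cite{PS}. Parabolic cylinders serve as the model in \cite{BD}, and in
\cite{GWZ} after a localization depending on a large constant. In \cite{KLO}
a less degenerate part of the operator is split off at each scale. The
simplification here comes from running the iteration on the norms of the arc
averages themselves. Each step then has only $K$ error terms, and the
triangle inequality suffices to add them.

\medskip

We turn to the proof. After a dilation of $\R^3$ we may suppose that
$|\gamma'''|\le1$. The torsion hypothesis provides $c>0$ with
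\begin{equation}\label{tors}
\max_{k=1,2,3}|\gamma^{(k)}(t)\cdot\xi|\ge c\,|\xi|
\qquad\text{for all } t,\ \xi .
\end{equation}
Fix $\varepsilon>0$ with $s+\varepsilon<\frac14$, and let $K$ be a large
integer, to be chosen in terms of $\gamma$, $\phi$ and $\varepsilon$.
Constants written $C$ or $O(\cdot)$ are independent of $K$, while $C_K$ may
depend on $K$ and $s$. Neither depends on the scales $\lambda,\delta$ below.
We write $m(D)$ for the operator with Fourier multiplier $m$. For a closed
interval $I\subset[0,1]$, we write $T_I$ for the operator obtained from $T$
by integrating over $I$ only.

Take finitely many smooth functions $\psi_\nu$, each supported in a subset
of $\{\frac14\le|\xi|\le1\}$ of diameter at most $K^{-2}$, such that
$\sum_{\lambda=1,2,4,\dots}\sum_\nu\psi_\nu(\xi/\lambda)=1$ for
$|\xi|\ge1$. Given $\lambda$ and $\nu$, set
\[
\beta(\xi)=\lambda^{-s}(1+|\xi|^2)^{s/2}\,\psi_\nu(\xi/\lambda),
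\qquad S_I=T_I\,\beta(D).
\]
The functions $\beta(\lambda\,\cdot)$ form a bounded family in $C_c^\infty$,
so the kernel of $\beta(D)$ has $L^1$ norm at most $C_K$. Divide $[0,1]$
into $K^2$ intervals $I_0$ of length $K^{-2}$. Apart from a bounded low
frequency term, $(1-\Delta)^{s/2}T$ is the sum of the operators
$\lambda^sS_{I_0}$ over $\lambda$, $\nu$ and $I_0$. The theorem is therefore
reduced to the bound
\begin{equation}\label{goal}
\|S_{I_0}\|_{4,4}\le C_K\,\lambda^{-\frac14+\varepsilon}.
\end{equation}

The first lemma shows that an arc of length $\delta$ at $t_0$ already obeys
a good estimate at frequencies outside the set
\[
\Pi(t_0,\delta)=\bigl\{\xi:\ |\gamma'(t_0)\cdot\xi|\le4\lambda\delta^2,\quad
|\gamma''(t_0)\cdot\xi|\le2\lambda\delta\bigr\}.
\]

\begin{lemma}\label{vdc}
Let $|I|=\delta$ and $t_0\in I$. Let $m$ be the Fourier transform of a
measure of total variation at most $M$, and suppose that $m$ vanishes on
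$\Pi(t_0,\delta)$ and for $|\xi|>\lambda$. Then
\[
\|T_I\,m(D)\|_{4,4}\le C M\lambda^{-\frac14}\delta^{\frac14}.
\]
\end{lemma}

\begin{proof}
Suppose $m(\xi)\ne0$ and put $h(t)=\gamma(t)\cdot\xi$, so that
$|h'''|\le\lambda$. We claim that
\[
\Bigl|\int_I e^{-ih(t)}\phi(t)\,dt\Bigr|\le C(\lambda\delta)^{-\frac12}.
\]
If $|h''(t_0)|>2\lambda\delta$, then $|h''|\ge\lambda\delta$ on $I$, and the
claim is van der Corput's second derivative estimate
\cite[Chapter VIII, \S1.2]{S}. Otherwise $|h''|\le3\lambda\delta$ on $I$ and
$|h'(t_0)|>4\lambda\delta^2$, so $|h'|\ge\lambda\delta^2$ on $I$. One
integration by parts then bounds the integral by $C(\lambda\delta^2)^{-1}$.
It is also at most $C\delta$, and the geometric mean of these two bounds is
the claim.

Thus $T_I\,m(D)$ has norm at most $CM(\lambda\delta)^{-1/2}$ on $L^2$. Its
norm on $L^\infty$ is at most $CM\delta$, and we interpolate.
\end{proof}

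The second lemma will handle the remaining frequencies.

\begin{lemma}\label{par}
Let $u,v$ be real linear forms on $\R^3$, let $\chi\in C_c^\infty(\R^2)$,
and let $P_j$ have the multiplier
\[
\chi\bigl(u(\xi)-j,\ v(\xi)-2j\,u(\xi)+j^2\bigr),\qquad j=1,\dots,K.
\]
Then $P_j$ is convolution with a measure of total variation at most $C$.
Moreover, if $R_1,\dots,R_K$ are convolutions with Schwartz functions, then
\[
\Bigl\|\sum_jR_jP_j\Bigr\|_{4,4}\le C K^{\frac14}\max_j\|R_j\|_{4,4}.
\]
The constants depend only on $\chi$.
\end{lemma}

\begin{proof}
Write $\chi(y)=\int e^{-iw\cdot y}\check\chi(w)\,dw$. The argument of $\chi$
is affine in $\xi$, so this displays $P_j$ as a superposition of
translations with total weight $\|\check\chi\|_1$. This is the first
assertion.

Since $v-u^2=(v-2ju+j^2)-(u-j)^2$, the multiplier of $P_j$ is supported in a
set
\[
E_j=\bigl\{\xi:\ |u(\xi)-j|\le C,\quad |v(\xi)-u(\xi)^2|\le C\bigr\}.
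\]
These sets have bounded overlap. Hence the map $f\mapsto(P_jf)_j$ has norm
at most $C$ from $L^p$ to $\ell^p(L^p)$ for $p=2$. The first assertion gives
the same for $p=\infty$, and so
\begin{equation}\label{l4}
\sum_j\|P_jf\|_4^4\le C\|f\|_4^4 .
\end{equation}

The sums $E_j+E_k$ also have bounded overlap. Indeed, if $\zeta=\xi+\eta$
with $\xi\in E_j$ and $\eta\in E_k$, then
\[
u(\zeta)=j+k+O(1),\qquad
2v(\zeta)-u(\zeta)^2=\bigl(u(\xi)-u(\eta)\bigr)^2+O(1).
\]
The second relation gives $|j-k|=|2v(\zeta)-u(\zeta)^2|^{1/2}+O(1)$. Thus
$\zeta$ determines both $j+k$ and $|j-k|$ to within $O(1)$.

Now let $f$ be a Schwartz function and $g_j=R_jP_jf$. The Fourier transform
of $g_jg_k$ vanishes outside $E_j+E_k$. By Plancherel's theorem and the
Cauchy--Schwarz inequality,
\[
\Bigl\|\sum_jg_j\Bigr\|_4^4=\Bigl\|\sum_{j,k}g_jg_k\Bigr\|_2^2
\le C\sum_{j,k}\|g_jg_k\|_2^2\le CK\sum_j\|g_j\|_4^4 .
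\]
It remains to use $\|g_j\|_4\le\|R_j\|_{4,4}\|P_jf\|_4$ and \eqref{l4}.
\end{proof}

We now prove \eqref{goal}. Pick $t_*\in I_0$. If $\supp\beta$ does not meet
$\Pi(t_*,K^{-2})$, then \eqref{goal} follows from Lemma~\ref{vdc} with
$m=\beta$. Otherwise, take $\xi_*$ in the intersection and put
$\mu=\gamma'''(t_*)\cdot\xi_*$. Since $|\xi_*|\ge\lambda/4$, we see from
\eqref{tors} that $|\mu|\ge c\lambda/4$, provided $K^2>16/c$. As $I_0$ has
length $K^{-2}$ and $\supp\beta$ has diameter at most $\lambda K^{-2}$,
\begin{equation}\label{frozen}
\gamma'''(t)\cdot\xi=\mu+O(\lambda K^{-2})
\qquad\text{for } t\in I_0,\ \xi\in\supp\beta .
\end{equation}

Let $A(\delta)$ be the supremum of $\|S_I\|_{4,4}$ over the intervals
$I\subset I_0$ of length $\delta$. We show that, for $K\delta\le K^{-2}$,
\begin{equation}\label{rec}
A(K\delta)\le C_0K^{\frac14}A(\delta)+C_K\lambda^{-\frac14}\delta^{\frac14},
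\end{equation}
with a constant $C_0\ge2$ that is independent of $K$.

Given $J=[a,a+K\delta]\subset I_0$, put $t_j=a+j\delta$ and
$I_j=[t_{j-1},t_j]$ for $1\le j\le K$, and define
\[
u(\xi)=-\frac{\gamma''(a)\cdot\xi}{\mu\delta},\qquad
v(\xi)=\frac{2\,\gamma'(a)\cdot\xi}{\mu\delta^2}.
\]
For $\xi\in\supp\beta$, Taylor's formula at $a$, together with
\eqref{frozen} and $j\le K$, gives
\begin{align*}
\gamma''(t_j)\cdot\xi&=\mu\delta\,\bigl(j-u(\xi)\bigr)+O(\lambda\delta),\\
\gamma'(t_j)\cdot\xi&=\tfrac12\mu\delta^2\,
\bigl(v(\xi)-2j\,u(\xi)+j^2\bigr)+O(\lambda\delta^2).
\end{align*}
Because $|\mu|\ge c\lambda/4$, both $|u-j|$ and $|v-2ju+j^2|$ are bounded on
$\supp\beta\cap\Pi(t_j,\delta)$ by a constant $C_1$ depending only on
$\gamma$. Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $[-C_1,C_1]^2$,
form the operators $P_j$ of Lemma~\ref{par}, and write
\[
S_J=\sum_{j=1}^K S_{I_j}P_j+\sum_{j=1}^K T_{I_j}\,\beta(D)(1-P_j).
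\]
By Lemma~\ref{par}, the first sum has norm at most $C_0K^{1/4}A(\delta)$,
where $C_0$ depends only on $\chi$. The operator $\beta(D)(1-P_j)$ has a
kernel of $L^1$ norm at most $C_K$, and its multiplier vanishes on
$\Pi(t_j,\delta)$ and for $|\xi|>\lambda$. By Lemma~\ref{vdc}, each of the
$K$ terms of the second sum has norm at most
$C_K\lambda^{-1/4}\delta^{1/4}$. This proves \eqref{rec}.

Finally, choose $K$ so large that also $K^{3\varepsilon}\ge C_0$. In terms
of $a_n=\lambda^{1/4}K^{n/4}A(K^{-n})$, inequality \eqref{rec} yields
\[
a_n\le C_0\,a_{n+1}+C_K,\qquad n\ge2 .
\]
Let $N$ be the least integer with $N\ge2$ and $K^{3N}\ge\lambda$. The
trivial bound $A(\delta)\le C_K\delta$ gives
$a_N\le C_K\lambda^{1/4}K^{-3N/4}\le C_K$. Iterating, and using
$K^{3(N-2)}\le\lambda$, we obtain
\[
a_2\le C_K\,C_0^{\,N-2}\le C_K\,K^{3\varepsilon(N-2)}
\le C_K\,\lambda^{\varepsilon}.
\]
Since $A(K^{-2})=\|S_{I_0}\|_{4,4}$, this is \eqref{goal}, and the theorem
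is proved. \qed

\end{document}
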